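\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\pa}{\partial}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Local Existence for Quasilinear Wave Equations
with Radial Data in $2+1$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec-intro}

For a positive function $a$, write $\Box_a=\pt^2-a\Delta$, and let
$\pa=(\pt,\nabla)$. This paper concerns the Cauchy problem
\begin{equation}\label{qlw}
\left\{\begin{array}{l}
\Box_{g(u)}u=N(u,\pa u):=p(u)(\pt u)^2+q(u)|\nabla u|^2,\\
(u,\pt u)(0)=(u_0,u_1)\in H^s\times H^{s-1}
\end{array}\right.
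\end{equation}
with radial data on $\bR^2$. The functions $g,p,q$ are smooth,
$g(0)=1$, and the equation is hyperbolic, that is, $g>0$.

Without symmetry, the energy method solves \eqref{qlw} for $s>2$
(see \cite{HKM}). Smith and Tataru \cite{ST} reached $s>\frac74$ by
constructing a wave packet parametrix, and this range cannot be
enlarged in general. The introduction of \cite{W} gives the history.

For radial solutions of the flat wave equation, the norm
$\|\pa u\|_{L^2L^\infty}$ is controlled locally in time as soon as
$s>\frac32$ (see \cite{FW}). The main theorem of Wang and Fang
\cite[Theorem 3]{WF} is local existence for \eqref{qlw} in the same
range. Their argument takes the parametrix and the bounds on the
Hamiltonian flow from \cite{ST}, sums the wave packets over all
directions, and counts the overlaps of these sums.

In dimensions $n\ge3$, the radial problem has since been treated by
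local energy estimates, first by Hidano, Wang and Yokoyama \cite{HWY}
for $n=3$, $s=2$, and then by Wang \cite{W} for $s>\frac n2$. The
multiplier identity used there contains a term which has the wrong
sign when $n=2$. In two dimensions there are later semilinear results
\cite{HJLW}, but we know of no other proof of the quasilinear theorem.

Our purpose is to give an elementary proof of that theorem, which
reads as follows.

\begin{thm}[Local Existence]\label{thm-main}
Given $s>\frac32$ and $R>0$, there are $T,M>0$ with the following
properties. If $(u_0,u_1)$ is radial and
$\|(u_0,u_1)\|_{H^s\times H^{s-1}}\le R$, then \eqref{qlw} has a radial
solution $u\in C(I;H^s)\cap C^1(I;H^{s-1})$ on $I=[-T,T]$, and
\begin{equation}\label{main-u}
\|\pa u\|_{L^\infty H^{s-1}}+\|\pa u\|_{L^2L^\infty}\le M .
\end{equation}
Furthermore, let $1\le\si\le s+1$ and $t_0\in I$, and let
$(v_0,v_1)\in H^\si\times H^{\si-1}$ be radial. Then the problem
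$$\Box_{g(u)}v=0,\qquad (v,\pt v)(t_0)=(v_0,v_1)$$
has a radial solution $v\in C(I;H^\si)\cap C^1(I;H^{\si-1})$ with
\begin{equation}\label{main-en}
\|v\|_{L^\infty H^\si}+\|\pt v\|_{L^\infty H^{\si-1}}
\le C\|(v_0,v_1)\|_{H^\si\times H^{\si-1}},
\end{equation}
and, for every $\rho<\si-\frac12$,
\begin{equation}\label{main-str}
\|\langle D\rangle^{\rho}v\|_{L^2L^\infty}
+\|\langle D\rangle^{\rho-1}\pa v\|_{L^2L^\infty}
\le C_\rho\|(v_0,v_1)\|_{H^\si\times H^{\si-1}} .
\end{equation}
\end{thm}

As in \cite{WF}, uniqueness for \eqref{qlw} is not part of the
statement. The proof rests on an estimate at one frequency, which
takes the place of the wave packet estimate \cite[Theorem 4]{WF}.

\begin{thm}[Dispersive Estimate]\label{thm-disp}
Let $|I|\le1$ and $t_0\in I$, and let $a$ be a radial function on
$I\times\bR^2$ with
\begin{equation}\label{hyp-a}
\ka^{-1}\le a\le\ka,\qquad \|\pa a\|_{L^1L^\infty}\le1 .
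\end{equation}
If $f\in W^{2,1}(I;L^2)$ is radial and has frequency $\la\ge1$, then
\begin{equation}\label{disp}
\|\pa f\|_{L^\infty L^2}+(\la\ln2\la)^{-\frac12}\|\pa f\|_{L^2L^\infty}
\le C(\ka)E[f],
\end{equation}
where $E[f]=\|\pa f(t_0)\|_{L^2}+\|\Box_af\|_{L^1L^2}$.
\end{thm}

The idea is to apply the multiplier method to $\nabla f$ instead of
$f$. With $r=|x|$, the function $r^{1/2}f$ solves a wave equation on
the half line with the attractive potential $-\frac1{4r^2}$, which is
the source of the wrong sign. For $r^{1/2}\pa_rf$ the potential is
$+\frac3{4r^2}$, and one integration by parts gives a local energy
estimate. This implies \eqref{disp}, because a radial function of
frequency $\la$ stays comparable to its maximum on an annulus of width
about $\la^{-1}$. Only first derivatives of $a$ enter, so no parametrix
and no information on characteristics is needed.

The ingredients have well-known sources. The multiplier method is due
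to Morawetz \cite{M}; see Rodnianski's appendix to \cite{St} and
\cite{MS} for its use in local energy estimates. Burq, Planchon,
Stalker and Tahvildar-Zadeh \cite{BPST} prove Morawetz estimates with
inverse-square potentials, which cover planar waves orthogonal to
radial functions. The summation over radii that costs a logarithm is
that of Keel, Smith and Sogge \cite{KSS}. For the flat metric, Jiang,
Wang and Yu \cite{JWY} deduce Strichartz estimates from local energy
estimates, including the $L^2L^\infty$ endpoint in the plane. What we
add is that this route, applied to the gradient, works under
\eqref{hyp-a} alone and yields all of Theorem \ref{thm-main}.

We now fix notation. Functions are real, ``radial'' refers to the
variable $x$, and mixed norms are taken over $I\times\bR^2$, always
with $|I|\le1$. The letters $\la,\mu,\nu$ range over $\{1,2,4,\dots\}$.
Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to
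$0$ for $|\xi|\ge2$. Put $S_\la=\chi(D/\la)$, $P_1=S_1$, and
$P_\la=S_\la-S_{\la/2}$ for $\la\ge2$. A function \emph{has frequency
$\la$} if its spatial Fourier transform is supported in
$\la/2\le|\xi|\le2\la$, or in $|\xi|\le2$ when $\la=1$.

Only textbook results are quoted in the proof. Besides Schauder's fixed
point theorem and the solvability of linear wave equations with smooth
coefficients, we use Bernstein's inequalities and the following
estimates, valid for $s>1$ and smooth $G$ (see \cite[Chapter 2]{BCD}):
\begin{align}
\|fh\|_{H^\tau}&\lesssim\|f\|_{H^s}\|h\|_{H^\tau}
\qquad(|\tau|\le s),\label{prod}\\
\|h^2\|_{H^{s-1}}&\lesssim\|h\|_{L^\infty}\|h\|_{H^{s-1}},\label{tame}\\
\|G(f)-G(0)\|_{H^s}&\le C(G,\|f\|_{L^\infty})\|f\|_{H^s}.\label{moser}
\end{align}
If $Q$ is convolution with $\la^2k(\la x)$ for a fixed Schwartz
function $k$, then $[Q,a]$ has kernel
$\la^2k(\la(x-y))(a(y)-a(x))$. Young's inequality therefore gives
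\begin{equation}\label{comm}
\|[Q,a]h\|_{L^2}\lesssim\la^{-1}\|\nabla a\|_{L^\infty}\|h\|_{L^2}.
\end{equation}

Section \ref{sec-exist} derives Theorem \ref{thm-main} from Theorem
\ref{thm-disp}. Section \ref{sec-disp} derives Theorem \ref{thm-disp}
from a local energy estimate and an $L^\infty$ estimate, which are
proved in Sections \ref{sec-le} and \ref{sec-sup}.

\section{Local Existence for the Quasilinear Equation}\label{sec-exist}

We work in a norm modelled on \eqref{disp}. Set
\begin{gather*}
\|f\|_\la=\|f\|_{L^\infty L^2}+\|\pa f\|_{L^\infty L^2}
+(\la\ln2\la)^{-\frac12}\|\pa f\|_{L^2L^\infty},\\
\|v\|_{X^\si}^2=\sum_\la\la^{2(\si-1)}\|P_\la v\|_\la^2 .
\end{gather*}
For $\si\ge1$, let $X^\si$ consist of the radial
$v\in C(I;H^\si)\cap C^1(I;H^{\si-1})$ for which this norm is finite.
The left side of \eqref{main-en} is $\lesssim\|v\|_{X^\si}$. For
$\rho<\si-\frac12$ so is the left side of \eqref{main-str}, since
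Bernstein's inequalities bound it by a multiple of
$$\sum_\la\la^{\rho+\frac12-\si}(\ln2\la)^{\frac12}\cdot
\la^{\si-1}\|P_\la v\|_\la\lesssim\|v\|_{X^\si}.$$
In particular, taking $\si=s>\frac32$ and $\rho=1$,
\begin{equation}\label{embed}
\|u\|_{L^\infty H^s}+\|\pa u\|_{L^\infty H^{s-1}}
+\|\pa u\|_{L^2L^\infty}\lesssim\|u\|_{X^s}.
\end{equation}
None of these constants depends on $T$.

The next lemma serves for both limiting arguments below.

\begin{lem}\label{lem-cpt}
Let $v^n$ be bounded in $X^\si$, with $\|\pt^2v^n\|_{L^2H^{-1}}\le L$.
Then there is $v\in X^\si$ such that, along a subsequence,
$(v^n,\pt v^n)(t)\rightharpoonup(v,\pt v)(t)$ in
$H^\si\times H^{\si-1}$ for every $t\in I$, and
$$\|v\|_{X^\si}\le\liminf\|v^n\|_{X^\si},\qquad
\|\pt^2v\|_{L^2H^{-1}}\le L .$$
If also $\Box_{a^n}v^n=F^n$, where $(a^n,\nabla a^n)\to(a,\nabla a)$
in $L^2_{loc}$ and $F^n\to F$ in $L^1_{loc}$, then $\Box_av=F$.
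\end{lem}

\begin{proof}
The maps $t\mapsto(v^n,\pt v^n)(t)$ are bounded in
$H^\si\times H^{\si-1}$ and equicontinuous in $L^2\times H^{-1}$. The
Arzel\`a--Ascoli theorem for the weak topology gives the subsequence.
The limit is radial, is continuous in $L^2\times H^{-1}$, and inherits
the bound $L$. Since $P_\la(v^n,\pa v^n)\to P_\la(v,\pa v)$ pointwise,
Fatou's lemma gives the bound on $\|v\|_{X^\si}$. Hence
$\sum_\la P_\la(v,\pt v)$ converges in $H^\si\times H^{\si-1}$
uniformly in $t$. Each term is continuous, so $v\in X^\si$. Finally,
for a test function $\varphi$,
$$\langle a^n\Delta v^n,\varphi\rangle
=-\iint\nabla v^n\cdot\nabla(a^n\varphi)\,dx\,dt .$$
The first factor converges weakly in $L^2$ and the second strongly,
which proves the last assertion.
\end{proof}

\subsection{Reduction to a Linear Problem}

Theorem \ref{thm-main} will follow from the next proposition by a
fixed point argument.

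\begin{prop}[Linear problem]\label{prop-lin}
Let $s>\frac32$ and $\ka,K\ge1$. There are $C_0=C_0(s,\ka)$ and
$T_0=T_0(s,\ka,K)\in(0,\frac12]$ such that the following holds for
$T\le T_0$. Let $a$ be radial, with
\begin{equation}\label{hyp-K}
\ka^{-1}\le a\le\ka,\qquad
\|a-1\|_{L^\infty H^s}+\|\pa a\|_{L^2L^\infty}\le K .
\end{equation}
For $1\le\si\le s+1$, $t_0\in I$, and radial
$(v_0,v_1)\in H^\si\times H^{\si-1}$ and $F\in L^2H^{\si-1}$, there is
exactly one $v\in X^\si$ with $\Box_av=F$ and
$(v,\pt v)(t_0)=(v_0,v_1)$. It satisfies
\begin{equation}\label{lin}
\|v\|_{X^\si}\le C_0\big(\|(v_0,v_1)\|_{H^\si\times H^{\si-1}}
+\|F\|_{L^1H^{\si-1}}\big).
\end{equation}
\end{prop}

Note that by \eqref{prod} with $\tau=-1$, any solution $v\in X^\si$ of
$\pt^2v=a\Delta v+F$ obeys
\begin{equation}\label{vtt}
\|\pt^2v\|_{L^2H^{-1}}\le C_1K\|v\|_{X^\si}+\|F\|_{L^2H^{\si-1}},
\qquad C_1=C_1(s).
\end{equation}

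\begin{proof}[Proof of Theorem \ref{thm-main}]
By Sobolev embedding, $|u_0|\le c_sR$. Choose $\ka$ so that
$\ka^{-1}\le g(y)\le\ka$ for $|y|\le c_sR+1$, and put
$A=2C_0(s,\ka)R$. By \eqref{prod}--\eqref{moser} and \eqref{embed},
there is $K\ge1$, independent of $T$, such that $\|u\|_{X^s}\le A$
implies
$$\|g(u)-1\|_{L^\infty H^s}+\|\pa(g(u))\|_{L^2L^\infty}
+\|\pa u\|_{L^2L^\infty}+\|N(u,\pa u)\|_{L^2H^{s-1}}\le K .$$
Fix $T\le T_0(s,\ka,K)$ with $\sqrt{2T}K\le\min(1,R)$. Let $B$ be the
set of $u\in X^s$ with data $(u_0,u_1)$ at $t=0$ such that
$$\|u\|_{X^s}\le A,\qquad\|\pt^2u\|_{L^2H^{-1}}\le C_1KA+K .$$
This set is convex. It is not empty, as it contains the solution given
by Proposition \ref{prop-lin} for $a=1$, $F=0$. It is also compact in
the weighted Sobolev space $Y$ with norm
$\|\langle x\rangle^{-1}(u,\pa u)\|_{L^2L^2}$. Indeed, by Lemma
\ref{lem-cpt} every sequence in $B$ has a subsequence converging
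weakly at each time to an element of $B$. Since $s>1$, Rellich's
theorem and dominated convergence in $t$ give convergence in $Y$.

For $u\in B$ we have $|u-u_0|\le\|\pt u\|_{L^1L^\infty}\le1$, so
$a=g(u)$ satisfies \eqref{hyp-K}. Let $\Pi(u)\in X^s$ be the solution
of
$$\Box_{g(u)}\Pi(u)=N(u,\pa u)$$
with data $(u_0,u_1)$. By \eqref{lin},
$\|\Pi(u)\|_{X^s}\le C_0(R+\sqrt{2T}K)\le A$. Together with
\eqref{vtt}, this shows that $\Pi(u)\in B$.

To see that $\Pi$ is continuous, let $u^n\to u$ in $B$, in the norm of
$Y$. The $u^n$ are uniformly bounded and converge locally in measure,
and $\pa u^n\to\pa u$ in $L^2_{loc}$. Hence $g(u^n)\to g(u)$ in
$H^1_{loc}$ and $N(u^n,\pa u^n)\to N(u,\pa u)$ in $L^1_{loc}$. By Lemma
\ref{lem-cpt}, every limit point of $\Pi(u^n)$ in $B$ solves the
problem defining $\Pi(u)$, and so equals $\Pi(u)$. As $B$ is compact,
$\Pi(u^n)\to\Pi(u)$.

By Schauder's theorem, a continuous map of a nonempty compact convex
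subset of a Banach space into itself has a fixed point. A fixed point
$u$ of $\Pi$ solves \eqref{qlw}, and \eqref{embed} gives
\eqref{main-u}. The assertions about $v$ follow from Proposition
\ref{prop-lin} with $a=g(u)$ and $F=0$, because $\|v\|_{X^\si}$
controls the left sides of \eqref{main-en} and \eqref{main-str}.
\end{proof}

\subsection{Reduction to the Dispersive Estimate}

We now prove Proposition \ref{prop-lin}, assuming Theorem
\ref{thm-disp}. Implicit constants in this subsection depend only on
$s$ and $\ka$. We take $\sqrt{2T_0}K\le1$, so that \eqref{hyp-a} holds.

We first show that every solution $v\in X^\si$ satisfies \eqref{lin}.
By \eqref{vtt}, Theorem \ref{thm-disp} applies to $P_\la v$.
Integrating $\pt P_\la v$ in time to bound $P_\la v$ itself, we get
$\|P_\la v\|_\la\lesssim\|P_\la v_0\|_{L^2}+E[P_\la v]$. Moreover,
$$\Box_aP_\la v=P_\la F+\sum_\mu R_{\la\mu},\qquad
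R_{\la\mu}=[P_\la,a]\Delta P_\mu v .$$
Summing in $\la$ and using Minkowski's inequality, we obtain
\begin{equation}\label{sum}
\|v\|_{X^\si}\lesssim\|(v_0,v_1)\|_{H^\si\times H^{\si-1}}
+\|F\|_{L^1H^{\si-1}}
+\Big\|\sum_\mu\la^{\si-1}\|R_{\la\mu}\|_{L^1L^2}\Big\|_{\ell^2_\la}.
\end{equation}
We claim that the last term is $\lesssim\sqrt TK\|v\|_{X^\si}$.

If $\frac14\le\mu/\la\le4$, then \eqref{comm} gives
$$\|R_{\la\mu}\|_{L^1L^2}\lesssim
\|\nabla a\|_{L^1L^\infty}\|\nabla P_\mu v\|_{L^\infty L^2}
\lesssim\sqrt TK\|P_\mu v\|_\mu ,$$
so these pairs obey the claimed bound.

For the other pairs put $\nu=\max(\la,\mu)$, and let $a_\nu$ be
obtained by restricting the Fourier transform of $a-1$ to
$\nu/4\le|\xi|\le4\nu$. Comparing Fourier supports, we find
$P_\la P_\mu=0$ and $R_{\la\mu}=P_\la(a_\nu\Delta P_\mu v)$. The
numbers $\al_\nu(t)=\nu^s\|a_\nu(t)\|_{L^2}$ satisfy
$\sum_\nu\al_\nu(t)^2\lesssim K^2$, and therefore
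$$\sum_\la\al_{\max(\la,\mu)}(t)^2\lesssim K^2\ln2\mu .$$
Since $0\le\si-1\le s$, we have
$\la^{\si-1}\nu^{-s}\le\nu^{\si-1-s}\le\mu^{\si-1-s}$. Thus
$$\la^{\si-1}\|R_{\la\mu}(t)\|_{L^2}\lesssim
\al_{\max(\la,\mu)}(t)\,\mu^{\si-s}\|\nabla P_\mu v(t)\|_{L^\infty}.$$
By Minkowski's inequality we may take the $\ell^2_\la$ norm first. So
these pairs contribute at most a multiple of
\begin{align*}
K\sum_\mu(\ln2\mu)^{\frac12}\mu^{\si-s}\|\nabla P_\mu v\|_{L^1L^\infty}
&\lesssim\sqrt TK\sum_\mu\mu^{\frac32-s}(\ln2\mu)\cdot
\mu^{\si-1}\|P_\mu v\|_\mu\\
&\lesssim\sqrt TK\|v\|_{X^\si},
\end{align*}
because $s>\frac32$. This proves the claim.

If $\sqrt{T_0}K$ is small in terms of $s$ and $\ka$, the last term of
\eqref{sum} can be absorbed. This gives \eqref{lin}, and with it
uniqueness. We choose $T_0$ so that the argument also applies with
$2K$ in place of $K$.

For existence, reflect $a$ evenly across $t=\pm T$ and mollify it with
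a nonnegative kernel that is radial in $x$. The resulting smooth
coefficients $a^n$ satisfy \eqref{hyp-K} with $2K$, and converge to $a$
in $H^1_{loc}$. Approximate the data in $H^\si\times H^{\si-1}$, and
$F$ in $L^2H^{\si-1}$, by radial $C_c^\infty$ functions. The
corresponding solutions $v^n$ are smooth, radial and compactly
supported in $x$, so they belong to $X^\si$. By \eqref{lin} and
\eqref{vtt}, Lemma \ref{lem-cpt} applies to them, and its limit is the
required solution.\qed

\section{Dispersive Estimate}\label{sec-disp}

From now on $a$ is radial and satisfies \eqref{hyp-a}, $b=1/a$, and
implicit constants depend only on $\ka$. Let $f\in W^{2,1}(I;H^2)$ be
scalar or vector valued. The identity
$$\frac d{dt}\int\big(b|f_t|^2+|\nabla f|^2\big)\,dx
=\int\big(b_t|f_t|^2+2bf_t\cdot\Box_af\big)\,dx$$
and Gronwall's inequality give the energy estimate
\begin{equation}\label{energy}
\|\pa f\|_{L^\infty L^2}\lesssim E[f].
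\end{equation}

By a \emph{radial vector field} we mean a field $Z=z(t,r)\,x/r$, such
as the gradient of a radial function. It satisfies
\begin{equation}\label{polar}
|\pa Z|^2=z_t^2+z_r^2+\frac{z^2}{r^2},\qquad
\Delta Z=\Big(z_{rr}+\frac{z_r}r-\frac z{r^2}\Big)\frac xr .
\end{equation}
Theorem \ref{thm-disp} is a consequence of the following two
propositions.

\begin{prop}\label{prop-le}
Let $Z$ be a radial vector field lying in $W^{2,1}(I;H^k)$ for all $k$.
Then, for every $\ell>0$,
\begin{equation}\label{le}
\int_I\int_{|x|<\ell}|\pa Z|^2\,dx\,dt\lesssim\min(\ell,1)\,E[Z]^2 .
\end{equation}
\end{prop}

\begin{prop}\label{prop-sup}
If $h\in L^2(\bR^2;\bR^d)$ has frequency $\la$ and $|h|$ is radial,
then
\begin{equation}\label{sup}
\|h\|_{L^\infty}^2\lesssim\la\int|h|^2\min(\la,|x|^{-1})\,dx .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-disp}]
In view of \eqref{energy}, only the $L^2L^\infty$ norm has to be
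estimated. For $\la=1$ it is bounded by the energy, by Bernstein's
inequality. For $\la\ge2$ consider the radial vector field
$$Z=\la^{-1}\nabla f=Qf,\qquad Q=\la^{-1}\nabla S_{2\la}.$$
We have $\Box_aZ=Q\Box_af+[Q,a]\Delta f$, so \eqref{comm} and
\eqref{energy} give $E[Z]\lesssim E[f]$. Since $\pa f$ has Fourier
support in an annulus, Bernstein's inequality also gives
$\|\pa f(t)\|_{L^\infty}\lesssim\|\pa Z(t)\|_{L^\infty}$.

By \eqref{polar}, $|\pa Z|$ is radial. Apply \eqref{sup} to
$h=\pa Z(t)$, write
$$\min(\la,|x|^{-1})=\int_{1/\la}^\infty\mathbf 1_{\{|x|<\ell\}}\,
\frac{d\ell}{\ell^2},$$
and integrate in $t$. Then \eqref{le} yields
\[
\|\pa f\|_{L^2L^\infty}^2\lesssim
\la E[f]^2\int_{1/\la}^\infty\min(\ell,1)\,\frac{d\ell}{\ell^2}
=\la(1+\ln\la)E[f]^2 .\qedhere
\]
\end{proof}

\section{Local energy estimate}\label{sec-le}

\begin{proof}[Proof of Proposition \ref{prop-le}]
For $\ell\ge1$ the estimate follows from \eqref{energy}, as $|I|\le1$.
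Let $\ell<1$, and put $w=r^{1/2}z$. By \eqref{polar},
\begin{equation}\label{1d}
bw_{tt}-w_{rr}+Vw=G,\qquad V=\frac3{4r^2},\quad
G=r^{1/2}b\,\frac xr\cdot\Box_aZ .
\end{equation}
Since $w_r=r^{1/2}(z_r+\frac z{2r})$, we also have
$$e:=bw_t^2+w_r^2+Vw^2\simeq r|\pa Z|^2 .$$

Let $\phi(r)=\min(r,\ell)$. Multiply \eqref{1d} by $2\phi w_r$ and
integrate by parts over $0<r<\infty$. The boundary terms are bounded by
$\phi e$. They vanish at $r=0$, and along a sequence $r\to\infty$
because $e$ is integrable. For almost every $t$ we obtain
\begin{multline}\label{mor}
\int_0^\infty\big[\phi'(bw_t^2+w_r^2)-(\phi V)'w^2\big]\,dr
=-\frac d{dt}\int_0^\infty2\phi bw_tw_r\,dr\\
+\int_0^\infty\phi\big(2Gw_r+2b_tw_tw_r-b_rw_t^2\big)\,dr .
\end{multline}
For $r<\ell$ we have $\phi'=1$ and $-(\phi V)'=V$, so the integrand on
the left equals $e$. For $r>\ell$ it equals
$\frac32\ell r^{-3}w^2\ge0$.

Now integrate \eqref{mor} over $I$, and use $\phi\le\ell$ and
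$|\pa b|\lesssim|\pa a|$ on the right. This gives
$$\int_I\int_0^\ell e\,dr\,dt\lesssim
\ell\,\big(1+\|\pa a\|_{L^1L^\infty}\big)\|\pa Z\|_{L^\infty L^2}^2
+\ell\,\|\Box_aZ\|_{L^1L^2}\|\pa Z\|_{L^\infty L^2}.$$
By \eqref{hyp-a} and \eqref{energy}, the right side is
$\lesssim\ell E[Z]^2$, which proves \eqref{le}.
\end{proof}

\section{$L^\infty$ estimate for radial functions}\label{sec-sup}

The remaining estimate is a frequency localized form of the radial
Sobolev inequality of Strauss \cite{S}.

\begin{proof}[Proof of Proposition \ref{prop-sup}]
The function $|h|$ is continuous and tends to zero at infinity, so it
attains its maximum $m$ where $|x|=r_0$, for some $r_0\ge0$.
Bernstein's inequality gives $\|\nabla h\|_{L^\infty}\lesssim\la m$.
Since $|h|$ is radial, there is an absolute constant $c\in(0,1]$ such
that $|h|\ge m/2$ on the whole annulus $r_0\le|x|\le r_0+c/\la$. As
$\min(\la r,1)$ is nondecreasing in $r$,
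\begin{align*}
\int|h|^2\min(\la,|x|^{-1})\,dx
&\ge\frac{\pi m^2}2\int_{r_0}^{r_0+c/\la}\min(\la r,1)\,dr\\
&\ge\frac{\pi m^2}2\int_0^{c/\la}\la r\,dr=\frac{\pi c^2m^2}{4\la}.
\end{align*}
This is \eqref{sup}, and the proofs of Theorems \ref{thm-main} and
\ref{thm-disp} are complete.
\end{proof}

\end{document}
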